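# A short proof that the two-point spectral triple yields electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dungen and van Suijlekom showed that the action of the almost-commutative manifold $M\times F_{ED}$ is that of Euclidean electrodynamics coupled to gravity. We give a simpler proof, with all constants, that quotes no formula for a heat coefficient. The mass factors out of the heat trace exactly, and the fermionic action is a single matrix element. Charge conjugation reduces the Maxwell coefficient to the subtraction $\frac14-\frac1{12}$.

## 1. Previous proofs and what is new

The theorem is [1, Theorem 4.5]. Its original proof applies Gilkey's formula for the heat coefficients [7, Theorem 4.8.16] on a bundle of rank 16, and quotes the purely gravitational action from [8, Theorem 1.158]. It expands the fermionic action into twelve pairings of Weyl spinors and then recombines them.

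The most economical later treatment I know is [2, §4.2.4], which the book [3] follows. There the bosonic part is a short substitution into a formula for general almost-commutative manifolds [2, Proposition 3.7]. The work lies in that formula, which is again derived from Gilkey's. The extension to nontrivial line bundles [4] refers to [1] for the fermionic action. The papers [5, 6] treat Lorentzian and twisted variants, with different actions.

What is new here is the proof. It compares with [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Coefficient $a_4$ | Gilkey's eight-term formula, quoted | A two-term formula, proved in three lines |
| Mass | Carried through $a_2$ and $a_4$ | An exact scalar factor |
| Gauge–gravity cross terms | Expanded and traced | Cancel by charge conjugation |
| Fermions | Twelve pairings, three symmetry rules | One pairing, one symmetry rule |
| Pure gravity | Quoted | Proved |

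Sections 3 and 4 replace the whole argument of [1], including its use of Gilkey's formula. Section 5 proves the pure-gravity formula that [1] quotes. Besides basic Riemannian and spin geometry, we use only the Lichnerowicz formula and the standard construction of the heat kernel. Both are stated in §4.

The individual tools are classical. The heat recursion is due to Hadamard, Minakshisundaram–Pleijel and DeWitt, and solving it in the radial (Fock–Schwinger) gauge is a standard technique [12]. Factoring out a constant mass is part of the proper-time method [11]. The antisymmetry of the fermionic form is from [10].

## 2. The theorem

Let $M$ be a closed Riemannian spin four-manifold with spinor bundle $S$, chirality $\gamma_5$ and charge conjugation $J_M$. Inner products are antilinear in the first slot. For a real one-form $Y$, Clifford multiplication $c(Y)=\gamma^\mu Y_\mu$ is Hermitian with square $|Y|^2$. Put
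$$
D_Y=-i\gamma^\mu(\nabla^S_\mu+iY_\mu)=D_0+c(Y),\qquad \mathcal F_{\mu\nu}=\partial_\mu Y_\nu-\partial_\nu Y_\mu .
$$
The antiunitary $J_M$ has square $-1$, commutes with $\gamma_5$ and $D_0$, and anticommutes with $c(Y)$. In particular
$$
J_MD_Y=D_{-Y}J_M. \tag{1}
$$
Also, $\gamma_5$ anticommutes with $D_Y$.

**The model.** Give $\mathbb C^4$ the orthonormal basis $e_L,e_R$ (electrons), $\bar e_L,\bar e_R$ (positrons). Let $J_F$ be the antilinear involution exchanging $e_L\leftrightarrow\bar e_L$ and $e_R\leftrightarrow\bar e_R$. For $d\in\mathbb C$, put
$$
\gamma_F=\operatorname{diag}(1,-1,-1,1),\qquad
\mathcal D_F=\begin{pmatrix}0&d\\ \bar d&0\end{pmatrix}\oplus\begin{pmatrix}0&\bar d\\ d&0\end{pmatrix}.
$$
Note that $J_F$ commutes with $\mathcal D_F$. The triple $M\times F_{ED}$ consists of the algebra $C^\infty(M,\mathbb C^2)$, acting on $L^2(S)\otimes\mathbb C^4$ by $\operatorname{diag}(a_1,a_1,a_2,a_2)$, together with
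$$
\mathcal D=D_0\otimes1+\gamma_5\otimes\mathcal D_F,\qquad \gamma=\gamma_5\otimes\gamma_F,\qquad J=J_M\otimes J_F .
$$
For a self-adjoint finite sum $A=\sum a[\mathcal D,b]$, let $\mathcal D_A=\mathcal D+A+JAJ^{-1}$. The action is
$$
\mathcal S=\operatorname{Tr}f(\mathcal D_A/\Lambda)+\tfrac12\langle J\xi,\mathcal D_A\xi\rangle .
$$
Here $\gamma\xi=\xi$, and $\xi$ has anticommuting (Grassmann) components. Such a $\xi$ is uniquely of the form $\xi_e+\xi_p$, with
$$
\xi_e=\chi_L\otimes e_L+\chi_R\otimes e_R,\qquad \xi_p=\psi_R\otimes\bar e_L+\psi_L\otimes\bar e_R ,
$$
for two independent Dirac spinors $\chi,\psi$. On spinors, $L$ and $R$ denote the parts with $\gamma_5=+1$ and $\gamma_5=-1$.

As in [1], the cutoff $f$ is written as a Laplace transform. Precisely, $f(v)=\int_0^\infty e^{-tv^2}\,\mathrm d\nu(t)$ for a signed measure $\nu$ with $\int(t^{-2}+t^{1/2})\,\mathrm d|\nu|<\infty$. Other cutoffs are discussed at the end of §4. Put $f_k=\int_0^\infty f(v)v^{k-1}\,\mathrm dv$.

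**The Lagrangians.** Let $s$ be the scalar curvature, positive on spheres, and let $\Delta=-\nabla^\mu\nabla_\mu$. Squared norms of tensors are full contractions, so $|\mathcal F|^2=\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$. The Weyl and Gauss–Bonnet densities are
$$
|C|^2=|\mathrm{Riem}|^2-2|\mathrm{Ric}|^2+\tfrac13s^2,\qquad R^*R^*=|\mathrm{Riem}|^2-4|\mathrm{Ric}|^2+s^2 .
$$
Set
$$
\begin{aligned}
G&=\tfrac1{120}\Delta s-\tfrac1{80}|C|^2+\tfrac{11}{1440}R^*R^*\\
&=\tfrac1{1440}\big(12\Delta s+5s^2-8|\mathrm{Ric}|^2-7|\mathrm{Riem}|^2\big),\\
\mathcal L_M&=2f_4\Lambda^4-\tfrac16f_2\Lambda^2s+f(0)G,\\
\mathcal L_H&=-8f_2\Lambda^2|d|^2+2f(0)|d|^4+\tfrac13f(0)s|d|^2 .
\end{aligned}
$$

**Theorem** (van den Dungen–van Suijlekom). *The operators $\mathcal D_A$ are parametrised by real one-forms $Y$. For every $d\in\mathbb C$, as $\Lambda\to\infty$,*
$$
\operatorname{Tr}f(\mathcal D_A/\Lambda)=\int_M\Big(\frac{\mathcal L_M}{\pi^2}+\frac{\mathcal L_H}{4\pi^2}+\frac{f(0)}{6\pi^2}|\mathcal F|^2\Big)+O(\Lambda^{-1}), \tag{B}
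$$
*and*
$$
\tfrac12\langle J\xi,\mathcal D_A\xi\rangle=\langle J_M\chi,\;D_{-Y}\psi+\bar d\psi_L-d\psi_R\rangle . \tag{F}
$$
*In particular, for $d=-im$ with $m$ real, the full Lagrangian is the sum of*
$$
\mathcal L_{\rm grav}=\frac1{\pi^2}\mathcal L_M+\frac1{4\pi^2}\mathcal L_H
$$
*and*
$$
\mathcal L_{\rm ED}=-i\Big(J_M\chi,\big(\gamma^\mu(\nabla^S_\mu-iY_\mu)-m\big)\psi\Big)+\frac{f(0)}{6\pi^2}\mathcal F_{\mu\nu}\mathcal F^{\mu\nu},
$$
*where $(\cdot,\cdot)$ is the fibre inner product.*

The last assertion follows at once from (B) and (F), because $d=-im$ gives $\bar d\psi_L-d\psi_R=im\psi$.

## 3. The mass and the fermions

**The fluctuated operator.** Since $\mathcal D_F$ commutes with the algebra, $a[\mathcal D,b]=-ic(a\,\mathrm db)$. So $A$ acts as $c(X_1)$ on electrons and as $c(X_2)$ on positrons, where $X_1,X_2$ are arbitrary real one-forms. Then $JAJ^{-1}$ acts as $-c(X_2)$ and $-c(X_1)$ respectively. With $Y=X_1-X_2$,
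$$
\mathcal D_A=\operatorname{diag}(D_Y,D_Y,D_{-Y},D_{-Y})+\gamma_5\otimes\mathcal D_F. \tag{2}
$$

**The mass.** The two summands in (2) anticommute, and the second has square $|d|^2$. By (1), $D_Y$ and $D_{-Y}$ have the same eigenvalues with the same multiplicities. Hence, for all $t>0$,
$$
\operatorname{Tr}e^{-t\mathcal D_A^2}=4\,e^{-t|d|^2}\operatorname{Tr}e^{-tD_Y^2}. \tag{3}
$$

**Proof of (F).** The antiunitary $J$ commutes with $\mathcal D_A$ and has square $-1$. So the bilinear form $\beta(\eta,\zeta)=\langle J\eta,\mathcal D_A\zeta\rangle$ is antisymmetric:
$$
\beta(\eta,\zeta)=\langle J\mathcal D_A\zeta,J^2\eta\rangle=-\langle J\zeta,\mathcal D_A\eta\rangle=-\beta(\zeta,\eta).
$$
It is therefore symmetric on anticommuting arguments. It vanishes on the electron space and on the positron space, since $\mathcal D_A$ preserves these orthogonal spaces and $J$ exchanges them. Thus $\frac12\beta(\xi,\xi)=\langle J\xi_e,\mathcal D_A\xi_p\rangle$. By (2),
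$$
\begin{aligned}
J\xi_e&=J_M\chi_L\otimes\bar e_L+J_M\chi_R\otimes\bar e_R,\\
\mathcal D_A\xi_p&=(D_{-Y}\psi_R+\bar d\psi_L)\otimes\bar e_L+(D_{-Y}\psi_L-d\psi_R)\otimes\bar e_R .
\end{aligned}
$$
The coefficients of $\bar e_L$ and $\bar e_R$ are exactly the left and right parts of the two spinors paired in (F). Left and right spinors are orthogonal, so (F) follows. ∎

## 4. The spectral action

### 4.1 Two standard inputs

**Lichnerowicz formula** [9, Theorem 3.52]. With $\nabla=\nabla^S+iY$,
$$
D_Y^2=\nabla^*\nabla+\tfrac14s+\Sigma,\qquad \Sigma=-\tfrac i2\mathcal F_{\mu\nu}\gamma^\mu\gamma^\nu .
$$

**Construction of the heat kernel** [9, Theorems 2.26 and 2.30]. Take normal coordinates $x$ at $p\in M$. Trivialise $S$ near $p$ by $\nabla$-parallel transport along rays from $p$. Put $h=\frac14\log\det g$ and $B=e^hD_Y^2e^{-h}$. Define matrix-valued functions by
$$
u_0=1,\qquad u_k(x)=-\int_0^1r^{k-1}(Bu_{k-1})(rx)\,\mathrm dr .
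$$
Then, uniformly in $p$ as $t\downarrow0$,
$$
e^{-tD_Y^2}(p,p)=(4\pi t)^{-2}\big(1+t\,u_1(0)+t^2u_2(0)+O(t^3)\big). \tag{4}
$$

### 4.2 A two-term formula

Write $\partial^2=\sum_\mu\partial_\mu^2$, and let $\tau=\frac14\operatorname{tr}$ be the normalised trace on spinors. In an orthonormal frame, the six products $\gamma^a\gamma^b$ with $a<b$ are traceless, have square $-1$, and are mutually orthogonal for the trace. So for an antisymmetric tensor $K$,
$$
\tau\big((\tfrac12K_{ab}\gamma^a\gamma^b)^2\big)=-\tfrac12|K|^2. \tag{5}
$$

In a frame parallel along rays, any connection $\partial+\omega$ satisfies $x^\mu\omega_\mu=0$. Its curvature $\Omega$ therefore satisfies $x^\mu\Omega_{\mu\nu}=(1+x^\mu\partial_\mu)\omega_\nu$, which integrates to
$$
\omega_\nu(x)=\int_0^1r\,x^\mu\Omega_{\mu\nu}(rx)\,\mathrm dr=\tfrac12x^\mu\Omega_{\mu\nu}(0)+O(|x|^2). \tag{6}
$$
Hence, at $x=0$,
$$
\omega=0,\qquad \partial_\mu\omega_\mu=0,\qquad \partial^2(g^{\mu\nu}\omega_\mu\omega_\nu)=\tfrac12\Omega_{\mu\nu}\Omega_{\mu\nu}. \tag{7}
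$$

For $\nabla=\partial+\omega$, the Lichnerowicz formula reads
$$
B=-(\partial_\mu+\omega_\mu+\partial_\mu h)\,g^{\mu\nu}\,(\partial_\nu+\omega_\nu-\partial_\nu h)+\tfrac14s+\Sigma .
$$
The zeroth-order coefficient $V=B1$ is thus
$$
V=\tfrac14s+\Sigma+\partial_\mu\big(g^{\mu\nu}(\partial_\nu h-\omega_\nu)\big)+|\mathrm dh|^2-g^{\mu\nu}\omega_\mu\omega_\nu. \tag{8}
$$

**Lemma.** $\;u_1(0)=-V(0)$ *and* $u_2(0)=\tfrac12V(0)^2-\tfrac16\partial^2V(0)$.

*Proof.* From $u_1(x)=-\int_0^1V(rx)\,\mathrm dr$ we get $u_1(0)=-V(0)$ and $\partial^2u_1(0)=-\frac13\partial^2V(0)$. The first-order coefficients of $B$ vanish at $0$, so
$$
u_2(0)=-\tfrac12(Bu_1)(0)=\tfrac12\partial^2u_1(0)-\tfrac12V(0)u_1(0).\qquad∎
$$

### 4.3 The Maxwell term

Start with a frame that is $\nabla^S$-parallel along rays. Multiplying it by $e^{\mp i\varphi}$, where $\varphi(x)=\int_0^1x^\mu Y_\mu(rx)\,\mathrm dr$, gives such a frame for $\nabla^S\pm iY$. The connection form becomes $\omega^S\pm iy$, where $y=Y-\mathrm d\varphi$ satisfies $x^\mu y_\mu=0$ and has curvature $\mathcal F$.

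Let $V_Y$ denote $V$ for the field $Y$. By (8),
$$
V_{\pm Y}=V_0\pm L+|y|^2,\qquad L=\Sigma-i\partial_\mu(g^{\mu\nu}y_\nu)-2ig^{\mu\nu}y_\mu\omega^S_\nu .
$$
By (7) applied to $\partial+iy$, at the origin we have $y=0$, $L=\Sigma$ and $\partial^2|y|^2=\frac12|\mathcal F|^2$.

By (1) the heat trace is even in $Y$, so we may average the Lemma over $\pm Y$. All terms linear in $L$ cancel. Compared with $Y=0$, the averaged $u_1(0)$ is unchanged. By (5), the averaged $\tau(u_2(0))$ increases by
$$
\tfrac12\tau(\Sigma^2)-\tfrac16\partial^2|y|^2=\big(\tfrac14-\tfrac1{12}\big)|\mathcal F|^2=\tfrac16|\mathcal F|^2 .
$$
Taking the trace of (4) and integrating over $M$ gives
$$
\operatorname{Tr}e^{-tD_Y^2}=\operatorname{Tr}e^{-tD_0^2}+\frac1{24\pi^2}\int_M|\mathcal F|^2+O(t). \tag{9}
$$

### 4.4 Proof of (B)

For the bare manifold, §5 proves the classical expansion
$$
\operatorname{Tr}e^{-tD_0^2}=\frac1{4\pi^2}\int_M\Big(\frac1{t^2}-\frac{s}{12t}+G\Big)+O(t). \tag{10}
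$$
Insert (9) and (10) into (3), and expand $e^{-t|d|^2}$:
$$
\operatorname{Tr}e^{-t\mathcal D_A^2}=\frac1{\pi^2}\int_M\Big[\frac1{t^2}-\frac1t\Big(\frac s{12}+|d|^2\Big)+G+\frac{s|d|^2}{12}+\frac{|d|^4}2+\frac{|\mathcal F|^2}6\Big]+\rho(t). \tag{11}
$$
The remainder $\rho$ is $O(t)$ for $t\le1$ and bounded for $t\ge1$. So $|\rho(t)|\le \mathrm{const}\cdot t^{1/2}$ for all $t>0$.

Replace $t$ by $t/\Lambda^2$ and integrate against $\nu$. By Fubini's theorem the left side becomes $\operatorname{Tr}f(\mathcal D_A/\Lambda)$, and the remainder becomes $O(\Lambda^{-1})$. Since
$$
\int t^{-2}\,\mathrm d\nu=2f_4,\qquad\int t^{-1}\,\mathrm d\nu=2f_2,\qquad\int\mathrm d\nu=f(0),
$$
the result is (B). ∎

*Other cutoffs.* The cutoff enters only in this last step. Equation (11) identifies the heat coefficients $a_0,a_2,a_4$ of $\mathcal D_A^2$. So (B) holds for every $f$ for which the general expansion $2f_4\Lambda^4a_0+2f_2\Lambda^2a_2+f(0)a_4+O(\Lambda^{-1})$, the starting point of [1], is valid. See [13] for its range of validity.

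## 5. The bare manifold

It remains to prove (10), which does not involve the finite space. We apply the Lemma with $Y=0$, so that $\Sigma=0$ and $\omega=\omega^S$.

**The volume density.** Let $R_x=R(\cdot,x)x$. Let $K(r)$ be the corresponding curvature operator along the geodesic $r\mapsto rx$, written in a parallel frame, so that $K(0)=R_x$. Then $e^{2h(rx)}=\det(U(r)/r)$, where $U$ solves the Jacobi equation $U''+KU=0$ with $U(0)=0$ and $U'(0)=1$. Comparing Taylor coefficients gives
$$
U(r)/r=1-\tfrac{r^2}6K(0)-\tfrac{r^3}{12}K'(0)+r^4\big(\tfrac1{120}K(0)^2-\tfrac1{40}K''(0)\big)+O(r^5).
$$
Taking $\frac12\operatorname{tr}\log$,
$$
h=-\tfrac1{12}\mathrm{Ric}(x,x)-\tfrac1{24}(\nabla_x\mathrm{Ric})(x,x)-\tfrac1{80}(\nabla^2_{x,x}\mathrm{Ric})(x,x)-\tfrac1{360}\operatorname{tr}R_x^2+O(|x|^5). \tag{12}
$$
By (7), (8) and (12),
$$
V(0)=\tfrac14s+\partial^2h(0)=\tfrac14s-\tfrac16s=\tfrac1{12}s .
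$$

**Two terms that drop out.** The spin curvature is $\Omega_{\mu\nu}=\pm\frac14R_{\mu\nu ab}\gamma^a\gamma^b$, where the sign depends on conventions and will not matter. It is traceless, so $\tau(\omega_\nu)=0$ by (6). The term of (8) linear in $\omega$ therefore has zero trace.

By the Gauss lemma, the vector field $Z^\mu=(g^{\mu\nu}-\delta^{\mu\nu})\partial_\nu h$ is tangent to the spheres $|x|=r$. Hence $\partial_\mu Z^\mu$ has Euclidean mean zero on every small ball about $0$. The mean of a smooth function $w$ on the ball of radius $r$ in $\mathbb R^4$ is $w(0)+\frac{r^2}{12}\partial^2w(0)+O(r^4)$. So $\partial^2(\partial_\mu Z^\mu)(0)=0$.

Consequently, at the origin,
$$
\partial^2\tau(V)=-\tfrac14\Delta s+\partial^2\partial^2h+\partial^2|\mathrm dh|^2-\partial^2\tau(g^{\mu\nu}\omega_\mu\omega_\nu). \tag{13}
$$

**The last three terms of (13).**

1. For any constant tensor $T$, we have $\partial^2\partial^2(T_{abcd}x^ax^bx^cx^d)=8(T_{aabb}+T_{abab}+T_{abba})$. The Bianchi identities give $\nabla^a\nabla^b\mathrm{Ric}_{ab}=-\frac12\Delta s$ and $R_{\mu a\nu b}R_{\mu b\nu a}=\frac12|\mathrm{Riem}|^2$. So by (12),
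$$
\partial^2\partial^2h=\tfrac15\Delta s-\tfrac1{45}\big(|\mathrm{Ric}|^2+\tfrac32|\mathrm{Riem}|^2\big).
$$

2. Since $\partial_\nu h=-\frac16\mathrm{Ric}_{\nu a}x^a+O(|x|^2)$, we have $\partial^2|\mathrm dh|^2=\frac1{18}|\mathrm{Ric}|^2$.

3. By (7) and (5), $-\partial^2\tau(g^{\mu\nu}\omega_\mu\omega_\nu)=-\frac12\tau(\Omega_{\mu\nu}\Omega_{\mu\nu})=\frac1{16}|\mathrm{Riem}|^2$.

Adding these gives
$$
\partial^2\tau(V)(0)=-\tfrac1{20}\Delta s+\tfrac1{30}|\mathrm{Ric}|^2+\tfrac7{240}|\mathrm{Riem}|^2 .
$$
The Lemma now yields $\tau(u_1(0))=-s/12$ and
$$
\tau(u_2(0))=\tfrac1{288}s^2+\tfrac1{120}\Delta s-\tfrac1{180}|\mathrm{Ric}|^2-\tfrac7{1440}|\mathrm{Riem}|^2=G .
$$
By (4) this proves (10), and the proof of the theorem is complete. ∎
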